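\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Bergman Complexes, Tubings, and Leading Terms of Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{caution}{Caution}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\w}{\omega}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}

\begin{document}
\maketitle

\section*{Abstract}
Ardila, Reiner, and Williams proved that the positive Bergman complex of a Coxeter arrangement is dual to the graph associahedron of the Coxeter diagram, and that for a finite group the whole Bergman complex is the nested set complex. We give a short proof of both statements. A tubing of the diagram selects a leading term in every positive root. These leading terms realize the matroid that labels the corresponding cell, and the tubing can be read back from their supports. The argument treats finite and infinite groups alike.

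\section{Introduction}

This note gives an elementary proof of two theorems of Ardila, Reiner, and Williams \cite{ARW} on the Bergman complexes of Coxeter arrangements.

The \emph{Bergman complex} $\B(M)$ of a matroid $M$, introduced by Sturmfels \cite{Sturmfels}, is the matroid version of a tropicalized linear space. Ardila and Klivans \cite{AK} described it by flags of flats. Each of its points $\w$ determines a matroid $M_\w$, and the points with a given $M_\w$ form a \emph{coarse cell}. An orientation of $M$ singles out a subcomplex, the \emph{positive Bergman complex} $\B^+(M)$ of Ardila, Klivans, and Williams \cite{AKW}.

The \emph{graph associahedron} $P(\Gamma)$ is a simple polytope whose faces are indexed by the \emph{tubings} of a graph $\Gamma$. It is due to Carr and Devadoss \cite{CD}, to Davis, Januszkiewicz, and Scott \cite{DJS}, and to Postnikov \cite{Postnikov}.

Let $(W,S)$ be a Coxeter system with $S$ finite. Write $\Gamma$ for its diagram, $\Phi$ for its root system, and $M_\Phi$ for the oriented matroid of the positive roots. The group $W$ may be infinite, and $\Phi$ need not be crystallographic.

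\begin{theorem}[\cite{ARW}]\label{thm1}
The poset of coarse cells of $\B^+(M_\Phi)$ is dual to the poset of faces of $P(\Gamma)$.
\end{theorem}

The second theorem concerns the \emph{nested set complex} $\N(M)$, which comes from the wonderful models of De~Concini and Procesi \cite{DP} and was defined for semilattices by Feichtner and Kozlov \cite{FK}.

\begin{theorem}[\cite{ARW}]\label{thm2}
If $W$ is finite, the coarse cells of $\B(M_\Phi)$ are exactly the simplices of $\N(M_\Phi)$.
\end{theorem}

Reducible systems are included, with conventions explained in Section~\ref{sec:graphs}.

The proof of Theorem~\ref{thm1} in \cite{ARW} attaches a labelled forest to each flag, and recovers the forest from $M_\w$ through a theory of circuitous bases and connected contractions. Theorem~\ref{thm2} is then obtained either from a criterion of Feichtner and Sturmfels \cite[Theorem 5.3]{FS} or from a covering theorem for oriented matroids. Mantovani, Padrol, and Pilaud \cite{MPP} study nested complexes in positive Bergman fans of general oriented matroids, and refer to \cite{ARW} for the coarse cells in the Coxeter case.

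The work closest to ours is \cite[Section 4]{FS}; see also Rinc\'on \cite{Rincon}. For a finite matroid, Feichtner and Sturmfels parametrize the part of the Bergman fan attached to a basis by taking extreme values over fundamental circuits, and identify it with the normal fan of a Minkowski sum of simplices. Combined with the face structure of such sums \cite[Section 3]{FS}, \cite{Postnikov} and with the description of the supports of roots, this gives another route to Theorem~\ref{thm1} for finite $W$.

We borrow from \cite{FS} the idea of looking at fundamental circuits, and from \cite{ARW} the passage from flags to tubings. The simplification is to start from a tubing and write down the vectors that realize $M_\w$. This takes one identity, equation~\eqref{eq:key}, which shows both that $M_\w$ depends only on the tubing and that it remembers the tubing. No matroid polytopes, Minkowski sums, or results on contractions are needed. We also avoid the root poset, used in \cite{ARW} to show that roots have connected support. Beyond the definitions, we quote only textbook facts on Coxeter groups and the list of faces of $P(\Gamma)$.

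\section{Bergman complexes and their coarse cells}\label{sec:bergman}

In this section we fix the definitions, in a form that allows an infinite ground set.

Let $M$ be the oriented matroid of a set $E$ of nonzero vectors in a finite-dimensional real vector space. A flat is \emph{positive} if it is the zero set in $E$ of a linear functional that is nonnegative on $E$. A \emph{weight} is a function $\w:E\to\R$ with finitely many values $c_1<\dots<c_{k+1}$. Its \emph{flag} is the chain
\[
\emptyset=F_0\subset F_1\subset\dots\subset F_{k+1}=E,
\qquad F_i=\{\beta\in E:\w(\beta)\le c_i\}.
\]

\begin{definition}
A weight $\w$ belongs to $\B(M)$ if all the $F_i$ are flats, and to $\B^+(M)$ if they are all positive flats. For $\w\in\B(M)$ let
\begin{equation}\label{eq:Mw}
M_\w=\bigoplus_{i=1}^{k+1}F_i/F_{i-1}.
\end{equation}
This is the matroid on $E$ in which $\beta\in F_i\setminus F_{i-1}$ is realized by its class in the summand $\Span F_i/\Span F_{i-1}$. The \emph{coarse cells} of $\B(M)$ and of $\B^+(M)$ are the classes of the relation $M_\w=M_\nu$. They are ordered by inclusion of closures.
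\end{definition}

For finite $E$ these are the usual objects. The bases of $M_\w$ are the bases of $M$ of least weight, and the two conditions on the flag say respectively that this matroid is loopless \cite{AK} and acyclic \cite{AKW}. For infinite $E$, the description by flags is how $\B^+(M)$ is defined in \cite[Section 5]{ARW}.

Write $e_F$ for the indicator function of $F\subseteq E$, and let $L$ be the span of the $e_F$ as $F$ runs over the connected components of $M$. We work with cones modulo $L$. If $M$ is connected, $L$ consists of the constants, and the spherical complexes of \cite{ARW} are obtained by intersecting with a sphere; the cone $L$ becomes the empty cell. For a finite set $N$ of flats, put
\[
\sigma_N=\Big\{\lambda-\sum_{F\in N}a_Fe_F\ :\ \lambda\in L,\ \text{all }a_F>0\Big\}.
\]

\section{Tubings and graph associahedra}\label{sec:graphs}

Let $\Gamma$ be a graph with node set $S$. A subset of $S$ is \emph{connected} if it is nonempty and induces a connected subgraph. The \emph{components} of a subset are its maximal connected subsets.

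\begin{definition}
A \emph{tube} is a connected subset that is not a component of $S$. Two tubes are \emph{compatible} if one contains the other, or if they are disjoint and no edge joins them. A \emph{tubing} is a set of pairwise compatible tubes.
\end{definition}

For connected $\Gamma$, the polytope $P(\Gamma)$ is obtained from a simplex with facets labelled by $S$ by truncating the faces labelled by tubes, in order of increasing dimension. In general we take the product of these polytopes over the components, as in \cite{Postnikov}. The connected case of the following statement implies the general one.

\begin{theorem}[{\cite[Theorem 2.6]{CD}}]\label{thm:CD}
The poset of nonempty faces of $P(\Gamma)$ is isomorphic to the poset of tubings of $\Gamma$ under reverse inclusion.
\end{theorem}

\begin{caution}
For connected $\Gamma$ our theorems are those of \cite{ARW} with no change. For disconnected $\Gamma$ some convention like ours is necessary. If $\Gamma$ consists of two isolated nodes, then $M_\Phi$ has only one basis and hence only one coarse class, whereas the truncated simplex is a segment. Working modulo $L$ and using the product removes this discrepancy.
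\end{caution}

\begin{definition}
For a tubing $T$ and a connected set $I$, the \emph{top} of $I$ is
\[
I^T=I\setminus\bigcup\{t\in T: I\not\subseteq t\}.
\]
\end{definition}

\begin{lemma}\label{lem:tubings}
\leavevmode
\begin{enumerate}
\item[(i)] For any chain $J_1\subseteq\dots\subseteq J_k$ of subsets of $S$, the tubes that are components of some $J_i$ form a tubing.
\item[(ii)] The top $I^T$ is never empty.
\item[(iii)] A tubing $T$ is determined by the map $I\mapsto I^T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $i\le j$, a component of $J_i$ lies in one component of $J_j$, so it neither meets nor is joined to the others.

For the other parts, note that the maximal members of any subset of $T$ are the components of its union, by compatibility.

(ii) If the tubes of $T$ not containing $I$ covered the connected set $I$, then one of them would contain $I$.

(iii) Let $I$ be a component of $S$ or a member of $T$. A tube of $T$ that meets $I$ without containing it is a proper subset of $I$. Hence the components of $I\setminus I^T$ are the maximal tubes of $T$ properly contained in $I$. Starting from the components of $S$ and descending, we find all of $T$.
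\end{proof}

The descent in (iii) is the familiar description of a tubing by rooted trees; compare \cite[Section 7]{Postnikov}.

\section{Coxeter systems and supports of roots}\label{sec:roots}

Here we prove the one property of root systems on which Theorem~\ref{thm1} depends.

Let $V$ be the real vector space with basis $\Delta=\{\alpha_s:s\in S\}$ and bilinear form $(\alpha_s,\alpha_r)=-\cos(\pi/m(s,r))$, where $m(s,r)$ is the order of $sr$. Thus $(\alpha_s,\alpha_s)=1$, and for $s\ne r$ the number $(\alpha_s,\alpha_r)$ is negative if $s,r$ are joined in $\Gamma$ and zero otherwise. The group $W$ acts by $sv=v-2(v,\alpha_s)\alpha_s$ and preserves the form. The roots are the elements of $\Phi=W\Delta$. We use three standard facts \cite[Sections 5.3, 5.4, 5.7]{Humphreys}:
\begin{itemize}
\item each root is \emph{positive} or \emph{negative}, meaning that its coordinates are all $\ge0$ or all $\le0$;
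\item if $\ell(ws)<\ell(w)$, where $\ell$ is the length function, then $w\alpha_s$ is negative;
\item for each root $\beta$, some $s_\beta\in W$ acts by $v\mapsto v-2(v,\beta)\beta$.
\end{itemize}

The matroid $M_\Phi$ has as ground set the set $\Phi^+$ of positive roots. The \emph{support} of $\beta=\sum b_s\alpha_s$ is $\supp\beta=\{s:b_s\ne0\}$. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$, let $V_J=\Span\{\alpha_s:s\in J\}$, and let $\Phi^+_J=\Phi^+\cap V_J$.

The next lemma is known \cite[Section 5]{ARW}. We prove its first half as in \cite{ARW}. For the second half we use the standard argument for point stabilizers \cite[Section 5.13]{Humphreys}.

\begin{lemma}\label{lem:support}
The supports of the positive roots are exactly the connected subsets of $S$.
\end{lemma}

\begin{proof}
If $\beta\in\Phi^+$ and $s\notin\supp\beta$ is joined to $\supp\beta$, then $(\beta,\alpha_s)<0$, so $s\beta$ is a positive root with support $\supp\beta\cup\{s\}$. Starting from a simple root, we reach any connected set.

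Conversely, let $J=\supp\beta$. Every $w\in W$ with $(w-1)V\subseteq V_J$ lies in $W_J$. Indeed, if $w\ne1$, choose $s$ with $\ell(ws)<\ell(w)$. The root $w\alpha_s\in\alpha_s+V_J$ is negative, so $s\in J$; then $(ws-1)V\subseteq V_J$, and induction on length applies. In particular $s_\beta\in W_J$.

Since $(\beta,\beta)=1$, some $s\in J$ has $(\alpha_s,\beta)\neq0$. Let $I$ be the component of $J$ containing $s$. Each generator in $J$ preserves $V_I$, so $V_I$ contains $s_\beta\alpha_s-\alpha_s$, a nonzero multiple of $\beta$. Hence $J=I$.
\end{proof}

\begin{corollary}\label{cor:flats}
The positive flats of $M_\Phi$ are the sets $\Phi_J^+$ for $J\subseteq S$. The connected components of $\Phi^+_J$ are the sets $\Phi^+_I$, where $I$ runs over the components of $J$.
\end{corollary}

\begin{proof}
A functional $f$ is nonnegative on $\Phi^+$ exactly when it is nonnegative on $\Delta$, and then its zero set is $\Phi^+_J$ with $J=\{s:f(\alpha_s)=0\}$. By Lemma~\ref{lem:support}, the sets $\Phi_I^+$ partition $\Phi_J^+$, and their spans are independent. Each $\Phi_I^+$ is connected, because every nonsimple root forms a circuit with the simple roots in its support, and some root has support $I$.
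\end{proof}

\section{The positive complex of a Coxeter arrangement}\label{sec:positive}

We now compute $M_\w$ and deduce Theorem~\ref{thm1}. Abbreviate $e_{\Phi_J^+}$ to $e_J$, so that $e_J(\beta)=1$ exactly when $\supp\beta\subseteq J$. By Corollary~\ref{cor:flats}, $e_J$ is the sum of the $e_I$ over the components $I$ of $J$, and $L$ is spanned by the $e_I$ for the components $I$ of $S$. For a tubing $T$, put
\[
N(T)=\{\Phi_t^+:t\in T\},\qquad \sigma_T=\sigma_{N(T)}.
\]
These cones lie in the finite-dimensional space spanned by the $e_J$.

\begin{definition}
The \emph{leading term} of a positive root $\beta=\sum b_s\alpha_s$ with respect to $T$ is
\[
\beta^T=\sum_{s\in(\supp\beta)^T}b_s\alpha_s .
\]
\end{definition}

\begin{proposition}\label{prop:key}
If $\w\in\sigma_T$, then $\w\in\B^+(M_\Phi)$, and $M_\w$ is realized by the vectors $\beta^T$ for $\beta\in\Phi^+$.
\end{proposition}

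\begin{proof}
Write $\w=\lambda-\sum_{t\in T}a_te_t$ with $\lambda\in L$ and $a_t>0$. Let $\beta\in\Phi^+$ have support $I$, and let $s\in I$. Since $I$ is connected, $\lambda(\beta)=\lambda(\alpha_s)$. Therefore
\begin{equation}\label{eq:key}
\w(\beta)-\w(\alpha_s)=\sum_{t\in T:\ s\in t,\ I\not\subseteq t}a_t .
\end{equation}
The right side is nonnegative, and it vanishes exactly when $s$ lies in the nonempty set $I^T$. Thus $\w(\beta)=\max_{s\in I}\w(\alpha_s)$, and $I^T$ is the set where this maximum is attained.

It follows that the flag of $\w$ consists of the positive flats $F_i=\Phi^+_{J_i}$, where $J_0=\emptyset$ and $J_i=\{s:\w(\alpha_s)\le c_i\}$. Identify $V_{J_i}/V_{J_{i-1}}$ with $V_{J_i\setminus J_{i-1}}$ by deleting the coordinates in $J_{i-1}$. The class of $\beta\in F_i\setminus F_{i-1}$ in \eqref{eq:Mw} then consists of the terms $b_s\alpha_s$ with $\w(\alpha_s)=\w(\beta)$, so it is $\beta^T$.
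\end{proof}

\begin{example}
In type $A_3$, where $\Gamma$ is the path on $1,2,3$, take $T=\{\{1\},\{3\}\}$. The roots $\alpha_1$ and $\alpha_3$ are their own leading terms, and the other four positive roots all have leading term $\alpha_2$. Three different flags occur in $\sigma_T$, according as $a_{\{1\}}$ is less than, equal to, or greater than $a_{\{3\}}$. They give the same matroid, and together form one side of the pentagon $\B^+(M_\Phi)$.
\end{example}

Here is the first theorem in a more precise form.

\begingroup
\renewcommand{\thetheorem}{\ref{thm1}}
\begin{theorem}
For any Coxeter system, $T\mapsto\sigma_T$ is a bijection from the tubings of $\Gamma$ to the coarse cells of $\B^+(M_\Phi)$. Modulo $L$, the cone $\sigma_T$ is simplicial, with faces $\sigma_{T'}$ for $T'\subseteq T$. Hence the poset of coarse cells is dual to the poset of faces of $P(\Gamma)$.
\end{theorem}
\addtocounter{theorem}{-1}
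\endgroup

\begin{proof}
By Proposition~\ref{prop:key}, each $\sigma_T$ lies in $\B^+(M_\Phi)$ and $M_\w$ is constant on it. Three things remain to be checked.

\emph{The cones cover $\B^+(M_\Phi)$.} A weight with flag $(\Phi^+_{J_i})$ equals
\[
c_{k+1}e_S-\sum_{i=1}^k(c_{i+1}-c_i)\,e_{J_i}.
\]
Splitting each $J_i$ into components places it in $\sigma_T$, for the tubing $T$ of Lemma~\ref{lem:tubings}(i).

\emph{For $\w\in\sigma_T$, the matroid $M_\w$ determines $T$.} Since $\alpha_s^T=\alpha_s$, the set $\Delta$ is a basis of $M_\w$. Replacing $\alpha_s$ by $\beta$ gives a basis of $M_\w$ exactly when $s\in\supp\beta^T=(\supp\beta)^T$. Every connected set is a support, so $M_\w$ determines the map $I\mapsto I^T$. By Lemma~\ref{lem:tubings}(iii) it determines $T$.

\emph{The cones are simplicial.} Let $I$ and $I'$ run over the tubes of $T$ and the components of $S$, and pick $s_I\in I^T$. Then $e_{I'}(\alpha_{s_I})$ is $1$ if $I\subseteq I'$ and $0$ otherwise. This matrix is unitriangular, so the $e_t$ with $t\in T$ are linearly independent modulo $L$.

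Thus the $\sigma_T$ are the distinct coarse cells, and $\sigma_{T'}$ lies in the closure of $\sigma_T$ exactly when $T'\subseteq T$. Theorem~\ref{thm:CD} gives the last assertion.
\end{proof}

Since compatibility is a condition on pairs, $\B^+(M_\Phi)$ is a flag simplicial sphere, as observed in \cite{ARW}. The proof also shows that the cells are the same whether or not $M_\w$ is regarded as oriented.

\section{The full complex of a finite Coxeter arrangement}\label{sec:full}

From now on $W$ is finite. As in the second proof of Theorem~\ref{thm2} in \cite{ARW}, we translate the positive complex by $W$. A lexicographic order takes the place of the covering theorem used there.

\begin{definition}
The vertices of $\N(M)$ are the nonempty connected flats that are not components of $M$. A set $N$ of vertices is \emph{nested} if the join of any two or more pairwise incomparable members of $N$ is disconnected. The simplices of $\N(M)$ are the nested sets, and $N$ is realized by the cone $\sigma_N$.
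\end{definition}

The components of $M$ would be cone points; we omit them, as is done for connected $M$ in \cite{FS}.

Identifying each root with its negative, we let $W$ act on $\Phi^+$ by automorphisms of the unoriented matroid. It therefore permutes the flats, the nested sets, and the coarse cells of $\B(M_\Phi)$, and $w\sigma_N=\sigma_{wN}$.

\begin{lemma}\label{lem:conjugate}
Every chain of flats is carried by some element of $W$ to a chain of positive flats.
\end{lemma}

\begin{proof}
Choose an ordered basis of $V$ in which the span $U$ of each flat of the chain is spanned by a final segment, and order $V$ lexicographically. Then $0\le u\le v$ and $v\in U$ imply $u\in U$. As for any total ordering of the vector space $V$, the roots greater than $0$ form the set $w\Phi^+$ for some $w\in W$ \cite[Sections 1.3, 1.4]{Humphreys}. If such a root $\beta=\sum b_s\,w\alpha_s$ lies in $U$, then $0\le b_s\,w\alpha_s\le\beta$, so $w\alpha_s\in U$ whenever $b_s\neq0$. Hence $U$ is spanned by a subset of $w\Delta$, and $w^{-1}U=V_J$ for some $J$.
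\end{proof}

\begingroup
\renewcommand{\thetheorem}{\ref{thm2}}
\begin{theorem}
If $W$ is finite, the coarse cells of $\B(M_\Phi)$ are exactly the cones $\sigma_N$ with $N$ nested, and they form the simplicial complex $\N(M_\Phi)$.
\end{theorem}
\addtocounter{theorem}{-1}
\endgroup

\begin{proof}
Suppose that $\nu\in\B(M_\Phi)$ and $\w\in\B^+(M_\Phi)$ satisfy $M_\nu=M_\w$. Then $\Delta$ is a basis of $M_\nu$. By \eqref{eq:Mw}, each flat in the flag of $\nu$ is spanned by simple roots, so $\nu\in\B^+(M_\Phi)$. Hence each $\sigma_T$ is an entire coarse cell of $\B(M_\Phi)$. By Lemma~\ref{lem:conjugate} and Theorem~\ref{thm1}, the coarse cells of $\B(M_\Phi)$ are therefore the simplicial cones $\sigma_{wN(T)}$. Distinct vertices of $\N(M_\Phi)$ give distinct rays modulo $L$, so it suffices to show that the sets $wN(T)$ are exactly the nested sets.

By Corollary~\ref{cor:flats}, the members of $N(T)$ are vertices of $\N(M_\Phi)$. Incomparable tubes $t_1,\dots,t_m$ of $T$ are the components of their union, so the join $\Phi^+_{t_1\cup\dots\cup t_m}$ is disconnected when $m\geq 2$. Thus $N(T)$ and its translates are nested.

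For the converse we use a standard argument on nested sets; compare \cite{FK}. List a nested set $N$ as $G_1,\dots,G_k$ in order of nondecreasing size. By Lemma~\ref{lem:conjugate} we may assume that $G_1\vee\dots\vee G_i=\Phi^+_{J_i}$ for all $i$. Each of the connected flats $G_1,\dots,G_i$ lies in one component of $\Phi^+_{J_i}$, and together they span $\Phi^+_{J_i}$. So the component containing $G_i$ is the join of those flats that it contains and that are maximal among $G_1,\dots,G_i$. One of these is $G_i$, and there is no other because $N$ is nested. By Corollary~\ref{cor:flats}, $G_i=\Phi^+_{t_i}$ for a tube $t_i$ that is a component of $J_i$. By Lemma~\ref{lem:tubings}(i), $T=\{t_1,\dots,t_k\}$ is a tubing, and $N=N(T)$.
\end{proof}

The proof shows along the way that every coarse cell of $\B(M_\Phi)$ is a $W$-translate of a cell of $\B^+(M_\Phi)$. This is the answer given in \cite{ARW} to a question of Tevelev.

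\end{document}
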